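\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PV}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tm}{t_{\max}}
\DeclareMathOperator{\ld}{ld}

\title{The dimension needed to tile the Boolean lattice with a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
For a finite poset $P$, let $n_0(P)$ be the dimension from which on disjoint copies of $P$ can cover all but fewer than $|P|$ elements of $2^{[n]}-\{\emptyset,[n]\}$. We determine $n_0(P)$ up to an absolute constant factor for every $P$. It has the order of the smallest $k$ such that $2^{[k]}$ contains a copy of $P$ whose set sizes have subgaussian tails on the scale $\sqrt k$. The same criterion governs partitions into arbitrary sequences of posets, which may have size exponential in $n$.

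In particular, $n_0(P)=O(d^2)$ for every $P\subset 2^{[d]}$, which proves a stronger form of two conjectures of Tomon. Also, if disjoint copies of $P$ can cover one percent of $2^{[d]}$, then $n_0(P)=O(d)$.
\end{abstract}

\section{Introduction}

The Boolean lattice $2^{[n]}$ consists of the subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion, and $T(n)=2^{[n]}-\{\emptyset,[n]\}$ is its truncation. A family of sets is a \emph{copy} of a finite poset $P$ if the order induced on it is isomorphic to $P$. A collection of disjoint copies is a \emph{$P$-packing}, and it is a \emph{$P$-partition} if it leaves nothing uncovered.

Answering questions of Sands \cite{S} and Griggs \cite{Gri}, Lonc \cite{L} showed that large Boolean lattices can be partitioned into chains of any given size, up to one shorter chain. He made two conjectures about other posets. The first says that $2^{[n]}$ has a $P$-partition for large $n$ whenever $P$ has a unique minimum and maximum and $|P|$ is a power of $2$. Gruslys, Leader and Tomon \cite{GLT} proved this with $n$ exponential in a power of $|P|$, and Tomon \cite{T3} reduced the dimension to $O(|P|^8)$.

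For the second conjecture, let $n_0(P)$ be the least positive integer such that, for all $n\ge n_0(P)$, some non-empty $P$-packing of $T(n)$ misses at most $|P|-1$ elements. After a partial result in \cite{T2}, Tomon \cite{T3} settled Lonc's second conjecture by proving that $n_0(P)$ is always finite. His proof gives $n_0(P)\le 2^{2^{O(|P|\log|P|)}}$. He conjectured that dimension $O(|P|^2)$ suffices in both problems; this is the correct order for chains \cite{T1}. We are not aware of later improvements of these bounds.

However, the size of a poset says little about the dimension it needs. A chain of size $2^d$ needs dimension $\Theta(4^d)$, while $2^{[d]}$ tiles in dimension $d$. In this paper we find the correct order for each individual poset.

There is one obvious obstruction: the sizes of the subsets of $[n]$ are concentrated around $n/2$, so the same must be true in some copy of any partition. To quantify this, define the \emph{weight} of $x\in 2^{[k]}$ as
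$$\omega_k(x)=\exp\left(\frac{(|x|-k/2)^2}{k}\right).$$
Let $\sigma(P)$ be the least positive integer $k$ such that $2^{[k]}$ contains a copy of $P$ of average weight at most $3$. Up to a constant factor in the dimension, there is no other obstruction.

\begin{theorem}\label{thm:single}
There is an absolute constant $C$ such that every finite poset $P$ satisfies
$$\sigma(P)\le n_0(P)\le C\sigma(P).$$
If $P$ has a unique minimum and maximum and $|P|$ is a power of $2$, then the least positive $n$ for which $2^{[n]}$ has a $P$-partition also lies between $\sigma(P)$ and $C\sigma(P)$.
\end{theorem}

The tiles do not have to be isomorphic. Let $\sigma(P_1,\dots,P_N)$ be the least positive $k$ such that $P_1,\dots,P_N$ have copies in $2^{[k]}$, not necessarily disjoint, whose $\sum|P_i|$ elements have average weight at most $3$.

\begin{theorem}\label{thm:many}
There is an absolute constant $C$ such that the following holds. Let $P_1,\dots,P_N$ be posets of total size $2^n-2$. Then $T(n)$ can be partitioned into copies of $P_1,\dots,P_N$ if $n\ge C\sigma(P_1,\dots,P_N)$, and it cannot if $n<\sigma(P_1,\dots,P_N)$.
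\end{theorem}

Here are two consequences. The \emph{$2$-dimension} $\dim_2(P)$ is the least positive $d$ such that $2^{[d]}$ contains a copy of $P$. It is at most $|P|$, and can be as small as $\log_2|P|$.

\begin{corollary}\label{cor}
(1) If $P$ has a copy within $h$ consecutive levels of $2^{[d]}$, then $n_0(P)=O(d+h^2)$. In particular, $n_0(P)=O(\dim_2(P)^2)=O(|P|^2)$.

(2) If a $P$-packing covers at least $\alpha2^d>0$ elements of $2^{[d]}$, then $n_0(P)=O(d\log(2/\alpha))$.

The same bounds hold for the partition problem in Theorem \ref{thm:single}.
\end{corollary}

Part (1) contains both conjectures of \cite{T3}. Part (2) is of interest even for a packing with a single member. For example, any half of $2^{[d]}$ that contains $\emptyset$ and $[d]$ tiles a Boolean lattice of dimension $O(d)$; the bound of \cite{T3} is exponential in $d$ here.

After discussing related work and notation, we reduce these results to one statement in Section \ref{sect:sigma}. That statement is proved in Section \ref{sect:main}, and Section \ref{sect:remarks} contains open problems.

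\subsection{Related work}

The proofs in \cite{GLT,T2} turn weighted covers into partitions by passing to a high Cartesian power, while \cite{T3} uses chain partitions, absorbers and a divisibility correction. From \cite{T3} we borrow one device, the use of a special base element to move a minimal element of a copy (Lemma \ref{lem:reserve}). The rest of our proof is probabilistic. For chains, a probabilistic approach to partitions of $2^{[n]}$ was used by Sudakov, Tomon and Wagner \cite{STW}.

Several ingredients have their origin in other areas. Matching random lists to their members is the problem behind cuckoo hashing \cite{FM,Le}, and comparing such a problem with one on a random tree is the objective method of \cite{AS}. Our bound on delays adapts the path counting used for Lipschitz percolation by Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. Claim \ref{cl:gauss} is a variant of Zimmermann's result \cite{Z} that Gaussian smoothing turns a compactly supported measure into a Lipschitz image of a Gaussian; see \cite{WW,CCN} for related results on subgaussian measures. Claim \ref{cl:expand} is a canonical paths argument in the style of \cite{JS}.

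\subsection{Preliminaries and notation}

As in \cite{T3}, members of $[n]$ are \emph{base elements}, subsets of $[n]$ are \emph{elements}, and sets of elements are \emph{families}. Distance means Hamming distance, and $\log$ is the natural logarithm.

We use Hall's theorem and the inequalities of Chernoff, Hoeffding and Bernstein, together with the following three facts.

First, if $\xi$ is a sum of independent non-negative variables $\xi_i$ and $t>0$, then
\begin{equation}\label{eq:tail}
\PV(\xi\le\E\xi-t)\le\exp\Big(-t^2\Big/2\sum\E\xi_i^2\Big).
\end{equation}
This follows from $e^{-u}\le1-u+u^2/2$ for $u\ge 0$.

Second, a Poisson process $\Pi$ of intensity $\mu$ satisfies the Mecke formula $\E\sum_{e\in\Pi}F(e,\Pi-e)=\int\E F(e,\Pi)\,d\mu(e)$ for all $F\geq0$; see \cite{LP}.

Third, we need Haxell's theorem \cite{Ha}: if the vertices of a graph of maximum degree $\Delta$ are partitioned into non-empty classes of size at least $2\Delta$, then some independent set meets every class.

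\section{The parameter $\sigma$}\label{sect:sigma}

All our upper bounds come from the following theorem.

\begin{theorem}\label{thm:main}
There is $\varepsilon>0$ with the following property. Let $1\le k\le\varepsilon n$, and let $P_1,\dots,P_N\subset2^{[k]}$ be families of total size $2^n-2$ whose elements, counted with multiplicity, have average weight at most $4$. Then $T(n)$ can be partitioned into copies of $P_1,\dots,P_N$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:single} and \ref{thm:many}]
Let $x$ be uniform in $2^{[n]}$ and let $G$ be an independent standard Gaussian. Then
$$\E\,\omega_n(x)=\E\exp\big(\sqrt{2/n}\,G(|x|-n/2)\big)\le\E e^{G^2/4}=\sqrt2.$$
The average weight of $T(n)$ is also at most $\sqrt2$, since $\emptyset$ and $[n]$ have the largest weight. This proves the lower bounds for partitions. A non-empty $P$-packing that misses fewer than $|P|$ elements covers at least half of $T(n)$, so one of its members has average weight at most $2\sqrt2<3$. Hence $n_0(P)\ge\sigma(P)$.

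The positive part of Theorem \ref{thm:many} is immediate from Theorem \ref{thm:main}. Now let $k=\sigma(P)$ and $n\ge Ck$, and view $P$ as a family in $2^{[k]}$ of average weight at most $3$. To bound $n_0(P)$, apply Theorem \ref{thm:main} to $\lfloor(2^n-2)/|P|\rfloor$ copies of $P$ and fewer than $|P|$ one-element families from a middle level.

Finally, suppose that $P$ has a unique minimum and maximum and $|P|\ge4$ is a power of $2$; the cases $|P|\le 2$ are trivial. Take $2^n/|P|$ copies of $P$ and delete the minimum and maximum of one of them. The average weight stays below $4$. Partition $T(n)$ by Theorem \ref{thm:main}, and add $\emptyset$ and $[n]$ to the incomplete copy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $k=\max\{2d,h^2\}$. Add a fixed subset of $[k]-[d]$ to every set in the copy, so that the lowest of the $h$ levels becomes level $\lfloor k/2\rfloor$. All weights are then at most $e$, so $\sigma(P)\le k$.

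(2) Some copy in the packing has average weight at most $\sqrt2/\alpha$. Let $s$ be the least odd integer with $s\ge\log(\sqrt2/\alpha)$, and let $k=sd$. Adding a fixed $(k-d)/2$-subset of $[k]-[d]$ to every set in this copy raises the weights to the power $1/s$. By Jensen's inequality, $\sigma(P)\le k$.
\end{proof}

\section{Constructing the partition}\label{sect:main}

This section contains the proof of Theorem \ref{thm:main}. We may assume that $n$ is large, since $\varepsilon$ can be decreased at the end.

\subsection{Overview of the proof}

We give every element of every poset a family of admissible positions, called a \emph{request}, so that any choice from the requests yields copies of the posets. It then remains to find distinct representatives for the requests. A poset may have a linear number of levels, so on average we can spend only a bounded number of levels of $2^{[n]}$ on each of them. This is why most of our requests have bounded size.

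The few elements far from the middle of $2^{[n]}$ are treated separately in Section \ref{sect:far}. In Section \ref{sect:lists} we show that random requests of suitably mixed sizes can be matched up to a polynomially small error. In Section \ref{sect:ranks} we choose the levels of the requests so that they follow the binomial distribution. This is the only place where the assumption on the weights is used.

A polynomially small error may still affect every copy, because the posets can be exponentially large. Therefore, in Sections \ref{sect:process} and \ref{sect:outcome}, a request that would spoil the matching is rejected, and its element tries again slightly higher. This may delay the elements above it, but we show that the delays die out. Finally, about one request in $n$ is large. These large requests provide the expansion needed to verify Hall's condition exactly, which is done in Section \ref{sect:final}.

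\subsection{Parameters}

Choose constants $\varepsilon\ll\theta\ll1/B\ll1/r\ll1$, where $r$ is an integer. The letters $c,C$ denote positive constants that may change from line to line; they may depend on $r$, but not on $B,\theta,\varepsilon$. We write $\asymp$ for equality up to such factors. The constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on all four parameters. Put
$$m=\theta n,\quad\lambda=n^{-1},\quad\zeta=n^{-20},\quad\eta=n^{-22},\quad\beta=\eta^3,\quad\kappa=1-\lambda+3\eta,\quad D=\lceil100\log_2n\rceil.$$
An event is \emph{very likely} if it fails with probability $O(e^{-n^2})$. We shall intersect only $e^{O(n)}$ such events.

Split $[n]$ into three \emph{blocks} $X,Y,Z$, whose sizes $n_1,n_2,n_3$ differ by at most $1$. We write elements as $v=(x,y,z)$ with $x\subset X$, $y\subset Y$, $z\subset Z$. The \emph{rank} of $v$ is the vector $a=(|x|,|y|,|z|)$, and we set $\|v\|=\|a\|=\sum_j|a_j-n_j/2|$. The elements of rank $a$ form a \emph{slice}, whose size we denote by $b(a)2^n$. The slices are the orbits of the group $\Gamma$ of permutations that preserve each block.

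The \emph{core} $\CC$ is defined by $\|v\|\le10m$, and the \emph{bulk} by $\|v\|\le12m$. We use these two words for ranks as well. At most $e^{-c\theta^2n}2^n$ elements satisfy $\|v\|>8m$, and for $a,a'$ in the bulk we have
\begin{equation}\label{eq:binom}
b(a)\ge e^{-C\theta^2n},\qquad b(a')\le e^{C\theta|a-a'|_1}\,b(a).
\end{equation}

\subsection{Elements far from the middle}\label{sect:far}

We first set aside a few of the posets to cover whatever will remain outside the core.

\begin{lemma}\label{lem:reserve}
There are families $O'\subset O\subset T(n)$ with the following properties, where the elements of $T(n)-\CC-O'$ are called \emph{leaders}.

(1) Every leader $v$ is assigned its own poset among $P_1,\dots,P_N$, and a family $F_v$ such that $F_v\cup\{v\}$ is a copy of this poset. The families $F_v$ partition $O'$, and the assigned posets have total size at most $e^{-\Omega(n)}2^n$.

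(2) For every leader $v$ in the bulk there is $v^*\in\CC\cap(O-O')$ such that $F_v\cup\{v^*\}$ is a copy of the same poset. The elements $v^*$ are distinct.

(3) If a subfamily of $O$ lies in the bulk and has diameter at most $\log^2n$, then the coordinate $y$ takes at most two values on it.
\end{lemma}

\begin{proof}
For $v\in T(n)-\CC$ of rank $a$, we define a random interval $Q(v)$. Take the first $j$ that maximizes $|a_j-n_j/2|$. Suppose that $a_j<n_j/2$; the other case is obtained by complementation. Pick a random $e\in v$. Obtain $w\supset v$ by adding random base elements of the $j$-th block until $w$ contains $\lfloor n_j/2\rfloor$ of them. Pick a random $k$-set $J$ disjoint from $w$, inside $X$ if $|X-w|\ge k$, and inside the $j$-th block otherwise. Let
$$Q(v)=\{u:w-e\subset u\subset w\cup J\}.$$

Every $u\in Q(v)$ satisfies $\|u\|\le\frac23\|v\|+k+2\le\frac34\|v\|$; in particular $u\in T(n)$. Also, the slice of $u$ is at least $e^{c\theta^2n}$ times larger than that of $v$. Indeed, passing from $v$ to $w$ gains such a factor, while passing from $w$ to $u$ loses at most $e^{C\varepsilon\log(1/\varepsilon)n}$. As the construction commutes with $\Gamma$, every element $u$ satisfies
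$$\sum_v\PV(u\in Q(v))\le n^32^{k+1}e^{-c\theta^2n}.$$

For a suitable common $M$, represent the distribution of each $Q(v)$ by $M$ equally likely options. Join two options belonging to different elements if they come within distance $\log^2n$ of each other. The maximum degree of this graph is at most $M4^{k+1}(n+1)^{\log^2n}n^3e^{-c\theta^2n}\le M/2$. By Haxell's theorem, we can fix intervals $Q(v)$ whose pairwise distances exceed $\log^2n$. Let $O$ be their union. If $Q(v)$ meets the bulk, then $J\subset X$, so (3) holds.

Now scan $T(n)-\CC$ in order of non-increasing $\|v\|$. If $v$ is not in any family $F_{v'}$ defined so far, assign to it an unused poset $P$. Identify $[k]$ with the set $J$ of $Q(v)$, and choose a minimal $p_0\in P$. Let $\psi(p)=w\cup p$ if $p\supset p_0$, and $\psi(p)=(w-e)\cup p$ otherwise. This is an embedding of $P$ into $Q(v)$. Put $v^*=\psi(p_0)$ and $F_v=\psi(P)-v^*$. Since $e\in v\subset v^*$, and only the sets of $\psi(P)$ containing $v^*$ contain $e$, replacing $v^*$ by $v$ gives another copy of $P$.

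Let $O'=\bigcup F_v$. By the order of the scan, no later family $F_{v'}$ contains $v$, so the elements that received a poset are exactly the leaders. The total size used is at most $2^ke^{-c\theta^2n}2^n$, so we do not run out of posets. If $v$ is in the bulk, then $\|v^*\|\le9m$, which gives (2).
\end{proof}

The posets not used in Lemma \ref{lem:reserve} are called \emph{ordinary}. Their total size is $(1-e^{-\Omega(n)})2^n$, and their average weight is at most $5$.

\subsection{Random lists}\label{sect:lists}

Let $\delta_0=1$, and for $i\ge1$ let
$$\delta_i=2^{-2^{i+1}},\qquad g_i=2^{i+4},\qquad\ell_i=2^{g_i}=\delta_i^{-8}.$$
Let $I$ be the least index with $\delta_I\le\eta/2$. Then $\pi_i=(\delta_{i-1}-\delta_i)/(1-\delta_I)$ defines a probability distribution on $[I]$. Note that $\pi_i\ge\eta/4$ and $\ell_I\le(2/\eta)^{16}$.

Fix a level $\LL$ of $2^Z$, whose sets have size between $n/9$ and $n_3-n/9$. A \emph{list of type $i\in[I]$} is a subfamily of $\LL$ of the form
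$$\{A\cup J_{1,e_1}\cup\dots\cup J_{g_i,e_{g_i}}:e\in\{0,1\}^{g_i}\},$$
where $A$ and the $2g_i$ sets $J_{s,0},J_{s,1}$ are pairwise disjoint, and the latter have size $r$. A list has $\ell_i$ members, at pairwise distances between $2r$ and $O(\log n)$. By symmetry, for distinct $z,z'\in\LL$, a uniformly random list of type $i$ through $z$ contains $z'$ with probability at most $\ell_In^{-r}$.

An \emph{allocation} of a multiset $\Pi$ of lists lets each list distribute a total mass of at most $1$ among its members, so that every element receives at most $\kappa$. The mass received by an element is its \emph{load}. Let $\nu(\Pi)$ be the largest total mass of an allocation. By the max-flow min-cut theorem,
$$\nu(\Pi)=\min_{\Pi'\subset\Pi}\Big(|\Pi-\Pi'|+\kappa\Big|\bigcup\Pi'\Big|\Big).$$
Hence $\nu$ is submodular, and its values are integer multiples of $\eta$. Say that $\Pi$ \emph{blocks} a list $\Lambda$ if $\nu(\Pi+\Lambda)<\nu(\Pi)+1$. By submodularity, every multiset containing $\Pi$ then blocks $\Lambda$ as well.

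A \emph{Poisson system of density $\rho$} contains, independently for each $i$, a Poisson number with mean $\rho\pi_i|\LL|$ of independent uniform lists of type $i$.

\begin{lemma}\label{lem:block}
A Poisson system of density $\kappa-\eta$ blocks any fixed list with probability at most $\beta/4$.
\end{lemma}

The main step is the following claim.

\begin{claim}\label{cl:alloc}
A Poisson system $\Pi$ of density $\rho^*=\kappa(1-\delta_I)$ satisfies $\E\nu(\Pi)\ge(\rho^*-2\eta^7)|\LL|$.
\end{claim}

\begin{proof}
We describe an algorithm, analyse it on a random tree, and then compare the tree with $\Pi$.

\medskip\noindent\textbf{Step 1.}
Give the elements independent uniform labels from $[0,1]$, and let $\kappa_i=\kappa-\sum_{i<s\le I}1/(\ell_s-1)$. In phase $i=1,\dots,I$ we serve the lists of type $i$, keeping all loads at most $\kappa_i$.

Each element takes its spare capacity, that is, $\kappa_{i-1}$ minus its current load, and offers it in equal parts to the lists of type $i$ containing it. If the offers to a list add up to at least $1$, the list scales them to have sum $1$ and uses them. Otherwise the list is \emph{poor}.

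Consider a connected component of the incidence graph of the poor lists of type $i$. If it is a finite tree, root it at its element of smallest label, and let each of its lists put mass $1/(\ell_i-1)$ on each of its children. Otherwise, its lists get nothing. The poor lists add at most $1/(\ell_i-1)$ to each load, as required.

\medskip\noindent\textbf{Step 2.}
Let $d_i=\kappa(\delta_{i-1}-\delta_i)\ell_i$, the mean number of lists of type $i$ in $\Pi$ through a given element. Consider the random tree with root $o$ in which every vertex has, for each $i$, an independent Poisson number with mean $d_i$ of child lists of type $i$. Such a list consists of the vertex and $\ell_i-1$ new vertices. An \emph{exploration} starts from $o$, and repeatedly exposes the child lists of some type of an already exposed vertex. Run the algorithm on the tree. We prove by induction that the load of $o$ after phase $i$
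\begin{itemize}
\item[(a)] has mean $\kappa(1-\delta_i)$, and
\item[(b)] is determined by an exploration that exposes at most $\ell_i^8$ vertices in expectation.
\end{itemize}
Both statements are trivial for $i=0$, with $\ell_0=1$. Let $i\ge 1$, and write $\ell,d,\delta$ for $\ell_i,d_i,\delta_i$. Note that $\delta\ell/2\le d\le\ell$.

The offers made to a list of type $i$ by its new vertices are independent. Each has the form $\xi/(1+\xi')$, where $\xi'$ is Poisson with mean $d$, and $\xi\in[0,1]$ is independent of $\xi'$. By induction, $\E\xi\ge\kappa\delta_{i-1}-2/\ell$. So the sum of $\ell-2$ offers has mean at least
$$(\ell-2)\Big(\kappa\delta_{i-1}-\frac2\ell\Big)\frac{1-e^{-d}}d\ge1+\frac\delta2,$$
and each offer has second moment at most $2/d^2$. By (\ref{eq:tail}), this sum is below $1$ with probability at most $\exp(-\delta^4\ell/64)\le\ell^{-3}$.

The expected number of paths $\Lambda_1,\dots,\Lambda_s$ of lists of type $i$ descending from $o$ is at most $\ell^{2s}$. Each of $\Lambda_1,\dots,\Lambda_{s-1}$ has $\ell-2$ new vertices outside the next list, and all their offers are independent. Call $\Lambda_s$ \emph{relevant} if $\Lambda_1,\dots,\Lambda_{s-1}$ are poor. The expected number of relevant lists is at most $\sum_{s\ge1}\ell^{2s-3(s-1)}\le2\ell^2$. In particular, almost surely every list of type $i$ through $o$ distributes mass exactly $1$.

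By the Mecke formula, the mean load added to $o$ in phase $i$ is $d$ times the mean mass given to $o$ by one extra list through $o$. The $\ell$ vertices of this extra list carry independent, identically distributed trees, and the algorithm is invariant under isomorphisms. So this mean mass is $1/\ell$, which proves (a).

To determine the load of $o$, do the following for $o$ and for every vertex of a relevant list: expose its child lists of type $i$, and determine its load after phase $i-1$. This concerns at most $3\ell^3$ vertices in expectation, and whether a vertex is among them does not depend on its descendants. The expected number of exposed vertices is therefore at most $3\ell^3(\ell^2+\ell_{i-1}^8)\le6\ell^7\le\ell^8$. This proves (b).

\medskip\noindent\textbf{Step 3.}
Map the tree to $\LL$ as follows. Send $o$ to a given element, and send each child list to a uniformly random list of its type through the image of its parent. Run the exploration from (b) for $i=I$, and let $M=\ell_I^8\eta^{-7}$. With probability at least $1-\eta^7$, it exposes at most $M$ vertices. The probability that it exposes at most $M$ vertices, two of which have the same image, is at most $M^2\ell_In^{-r}$. This is at most $\eta^7$ if $r$ is large, because $M$ and $\ell_I$ are bounded by powers of $n$ that do not depend on $r$.

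Now explore $\Pi$ in the same way. When we ask for the lists of type $i$ through an element, the new ones are distributed as the images of the child lists in the tree, after deleting those that contain an element already asked about for type $i$. Hence the two explorations can be coupled to agree as long as the exposed vertices have distinct images. So every element of $\LL$ has mean load at least $\rho^*-2\eta^7$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
By symmetry, the probability $q$ in question depends only on the type $i$ of the list. Let $\Pi_\rho$ be a Poisson system of density $\rho$. The derivative of $\E\nu(\Pi_\rho)/|\LL|$ in $\rho$ is the mean increase of $\nu$ caused by one more random list. It is always at most $1$, and it is at most $1-\eta\pi_iq$ for $\rho\ge\kappa-\eta$. As $\rho^*\ge\kappa-\eta/2$, Claim \ref{cl:alloc} gives $(\eta/2)\eta\pi_iq\le2\eta^7$. Thus $q\le16\eta^4\le\beta/4$.
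\end{proof}

\subsection{Choosing the ranks}\label{sect:ranks}

Let $\tm=\lceil3\varepsilon n\rceil$. A \emph{profile} assigns to each \emph{time} $t\in\{0,\dots,\tm\}$ a rank $a_t=(a_{t,1},a_{t,2},a_{t,3})$, a type $i_t\in[I]$ and a \emph{flag} $f_t\in\{0,1\}$. The \emph{width} at time $t$ is $w_t=rg_{i_t}+Df_t$. Put $\lambda_1=\lambda$ and $\lambda_0=1-\lambda$.

For an element $p\subset[k]$ of an ordinary poset, let $\tau(p)=2|p|$. Let $\tau$ be the value of $\tau(p)$ when $p$ is chosen uniformly from the disjoint union of the ordinary posets.

\begin{lemma}\label{lem:profile}
There is a random profile, independent of $\tau$, with the following properties.

(1) Always $\|a_0\|\le11m$ and $|a_{\tm}-a_0|_1\le m/2$, and $a_{t+1,j}-a_{t,j}\ge w_t+w_{t+1}+1$ for all $t<\tm$ and all $j$.

(2) The ratio
$$\frac{\PV(a_\tau=a,\ i_\tau=i,\ f_\tau=f)}{b(a)\pi_i\lambda_f}$$
lies between $1-\zeta-e^{-\Omega(n)}$ and $1+e^{-\Omega(n)}$ if $a$ is in the core, and it is at most $1-\zeta+e^{-\Omega(n)}$ otherwise.

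(3) If $a$ is in the bulk and $d\ge1$, then
$$\PV\big(\tau+d\le\tm\text{ and }(a_{\tau,1},a_{\tau+d,2},a_{\tau+d,3})=a\big)\le n^db(a).$$
\end{lemma}

We need two facts about monotone maps between distributions. Let $\Phi$ be the standard Gaussian distribution function, and let $\Upsilon(s)=s\sqrt{\log(e/s)}$.

\begin{claim}\label{cl:gauss}
Suppose that $\E e^{12R^2}\le4$. Let $G$ be a standard Gaussian independent of $R$, and let $F$ be the distribution function of $R+G$. Then
\begin{equation}\label{eq:score}
|(\log F')'(u)+u|\le(1+|u|)/2.
\end{equation}
Moreover, $\Psi=\Phi^{-1}\circ F$ satisfies $|\Psi(0)|\le C$ and $\Psi'\asymp1$.
\end{claim}

\begin{proof}
We have $F'(u)=\E\Phi'(u-R)\ge\Phi'(1+|u|)/2$, as $\PV(|R|\le1)\ge1/2$. Also, $(\log F')'(u)+u=\E(R\mid R+G=u)$. Since
$$\E(e^{12R^2}\mid R+G=u)\le4\Phi'(0)/F'(u)\le e^{3(1+|u|)^2},$$
Jensen's inequality gives (\ref{eq:score}).

Integrating (\ref{eq:score}) and using $F'(0)\asymp1$, we get for $u\ge0$ that $1-F(u)\asymp F'(u)/(1+u)$ and $\log(e/(1-F(u)))\asymp(1+u)^2$. The symmetric estimates hold for $u\le0$. Therefore $F(0)\asymp1-F(0)\asymp1$, and
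$$F'\asymp\Upsilon(\min\{F,1-F\}).$$
The case $R=0$ gives the same for $\Phi$. Hence $|\Psi(0)|\le C$ and $\Psi'=F'/\Phi'(\Psi)\asymp1$.
\end{proof}

Let $q_j:\mathbb R\to\{0,\dots,n_j\}$ be the non-decreasing map that takes a standard Gaussian to the binomial distribution with parameters $n_j$ and $1/2$.

\begin{claim}\label{cl:quantile}
If $s$ is an integer with $|s-n_j/2|\le n_j/4$, then the interval $q_j^{-1}(s)$ has length $\asymp n^{-1/2}$.
\end{claim}

\begin{proof}
By symmetry, assume that $u=(s-n_j/2)/\sqrt n\ge0$. Let $\xi$ be the binomial variable. The ratios of consecutive binomial coefficients give
$$\PV(\xi>s)\asymp\PV(\xi\ge s)\asymp\frac{\sqrt n\,\PV(\xi=s)}{1+u},\qquad\log\frac e{\PV(\xi\ge s)}\asymp(1+u)^2.$$
So on our interval, $\Phi'\asymp\Upsilon(1-\Phi)\asymp\sqrt n\,\PV(\xi=s)$. The interval has Gaussian measure $\PV(\xi=s)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
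We first construct a profile for which the ratio in (2) is exactly $1$, and then condition it.

\medskip\noindent\textbf{Step 1.}
Let $s_0,\dots,s_{\tm}$ be independent, where $\PV(s_t=l)$ is proportional to $2^{-l}$ for $1\le l\le\lceil\log n\rceil$. Let $\bar s\le2$ be their mean, and let $S_t=\sum_{t'<t}(s_{t'}-\bar s)$. Let $S_t^*=S_t$ if $|S_t|\le m/B^2$, and $S_t^*=0$ otherwise. With $\alpha=B/\sqrt n$ and an independent standard Gaussian $G$, put
$$R_t^-=2\alpha\big(\bar s(t-k)+S_t^*\big),\qquad R_t=R_t^-+\alpha s_t,\qquad U_t=R_t+G.$$

Both $R_\tau$ and $R_\tau^-$ satisfy the hypothesis of Claim \ref{cl:gauss}. By convexity, it suffices to check that $\E e^{108\xi^2}\le4$ for each of the three summands $\xi$ of $R_\tau$. For $\xi=2\alpha\bar s(\tau-k)$ we have $\xi^2\le64B^2\varepsilon\log\omega_k(p)$, so this follows from Jensen's inequality and the bound on the average weight. For $\xi=2\alpha S^*_\tau$, Bernstein's inequality
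\begin{equation}\label{eq:bern}
\PV(|S_t|\ge u)\le2\exp\big(-cu^2/(t+u)\big)
\end{equation}
gives $\PV(|\xi|\ge u)\le2e^{-cu^2/\theta}$, which is enough. Finally, $\alpha s_\tau=o(1)$.

Let $\Psi$ be the map of Claim \ref{cl:gauss} for $R_\tau$. Let $(G_1,G_2,G_3)$ be an independent standard Gaussian vector in the plane $G_1+G_2+G_3=0$. Define
$$a_{t,j}=q_j\big(\Psi(U_t)/\sqrt3+G_j\big).$$
For $t=\tau$, the three arguments are independent standard Gaussians. Hence $\PV(a_\tau=a)=b(a)$. The sum of the three arguments is $\sqrt3\,\Psi(U_t)$. So by Claims \ref{cl:gauss} and \ref{cl:quantile}, there is $u_0=C\theta\sqrt n$ such that $|U_t|\le u_0$ whenever $a_t$ is in the bulk.

\medskip\noindent\textbf{Step 2.}
Next we choose the types and flags. The variable $s_\tau$ is independent of $R_\tau^-+G$. Thus, if $F$ is the distribution function of the latter, then $\PV(s_\tau=l\mid U_\tau=u)$ is proportional to $2^{-l}F'(u-\alpha l)$. For $|u|\le u_0$, inequality (\ref{eq:score}) gives
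$$\left|\log\frac{F'(u-\alpha l)}{F'(u)}\right|\le2\alpha l(1+u_0+\alpha l)\le\frac l{10}.$$
It follows that $\PV(s_\tau=l\mid U_\tau=u)\ge4^{-l}$ for $1\le l\le\lceil\log n\rceil$.

Let $(i,f)$ have the distribution $\pi_i\lambda_f$, and let $w=rg_i+Df$. We have $\pi_i\le2\cdot2^{-g_i/16}$ for $i\ge2$, and $\lambda\le2^{-D/101}$. So there is $C_1=C_1(r)$ such that $w\le C_1\log n$ and $\PV(w>C_1(l-1))\le4^{-l}$ for all $l\ge2$. Therefore, for $|u|\le u_0$, we can couple $(i,f)$ with the conditional distribution of $s_\tau$ given $U_\tau=u$ so that $w\le C_1s_\tau$. For $|u|>u_0$, use the independent coupling.

For each $t$, sample $(i_t,f_t)$ from the coupling for $u=U_t$, conditioned on the value $s_t$. Then $w_t\le C_1s_t$ whenever $a_t$ is in the bulk. Moreover, $(i_\tau,f_\tau)$ has the distribution $\pi_i\lambda_f$ and is independent of $(U_\tau,G_1,G_2,G_3)$, hence of $a_\tau$.

\medskip\noindent\textbf{Step 3.}
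Let $\mathcal E$ be the event that $|S_t|\le m/B^2$ for all $t$. By (\ref{eq:bern}), it fails with probability at most $e^{-c\theta n/B^2}$. By (\ref{eq:binom}) and $\theta\ll1/B$, this is at most $e^{-\Omega(n)}b(a)\pi_i\lambda_f$ for all $i,f$ and all $a$ in the bulk. On $\mathcal E$ we have
$$U_{t+1}-U_t=\alpha(s_t+s_{t+1}),\qquad U_{\tm}-U_0\le\frac{3m}{B\sqrt n}.$$
Suppose that $\mathcal E$ holds and $\|a_t\|\le11m$ for some $t$. Then Claims \ref{cl:gauss} and \ref{cl:quantile} give $|a_{\tm}-a_0|_1\le Cm/B\le m/2$, so all the ranks are in the bulk. They also give, for all $t$ and $j$,
\begin{equation}\label{eq:gap}
cB(s_t+s_{t+1})-2\le a_{t+1,j}-a_{t,j}\le CB\log n.
\end{equation}
As $B$ is large, the left side is at least $w_t+w_{t+1}+1$.

Let $\mathcal E_1=\mathcal E\cap\{\|a_0\|\le11m\}$ and $\mathcal E_2=\mathcal E\cap\{\|a_0\|\le9m\}$. Both contain $\mathcal E\cap\{\|a_\tau\|\le8m\}$, so both have probability $1-e^{-\Omega(n)}$. Our final profile is the above one, conditioned on $\mathcal E_1$ with probability $1-\zeta$ and on $\mathcal E_2$ with probability $\zeta$.

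We have just checked (1). For (2), note that if $a_\tau$ is in the core then $\mathcal E$ implies $\mathcal E_1$, and that $\mathcal E_2$ forces $a_\tau$ to be in the core. By (\ref{eq:gap}), the event in (3) implies $|a_\tau-a|_1\le CBd\log n$. By (2) and (\ref{eq:binom}), its probability is at most $2(CBd\log n)^3n^{C\theta Bd}b(a)\le n^db(a)$.
\end{proof}

\subsection{The embedding process}\label{sect:process}

For each ordinary poset $P\subset2^{[k]}$, independently, sample a profile from Lemma \ref{lem:profile} and uniformly random orderings of $X$, $Y$ and $Z$. Identify $[k]$ with the first $k$ base elements of $X$, and let $X_s$ consist of the next $s$ base elements. Let $Y_s$ and $Z_s$ be the initial segments of size $s$ of $Y$ and $Z$. For $p\in P$, put $x(p,s)=p\cup X_{s-|p|}$, a set of size $s$, and let $x(p)=x(p,a_{\tau(p),1})$. We use two kinds of requests.

The \emph{rigid request} of $p$ at time $t\ge\tau(p)$ is the family
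$$\{x(p)\}\times\{Y_{a_{t,2}}\}\times\Lambda_t.$$
Here $\Lambda_t$ is the list of type $i=i_t$ with $A=Z_{a_{t,3}-rg_i}$, whose sets $J_{1,0},J_{1,1},J_{2,0},\dots$ are the next $2g_i$ segments of length $r$ in $Z$. We write rigid requests as triples $(x,y,\Lambda)$. All members of the above request have rank $(a_{\tau(p),1},a_{t,2},a_{t,3})$.

If $f_{\tau(p)}=1$, then $p$ also has a \emph{flexible request} at time $\tau(p)$. Writing $(a_1,a_2,a_3)$ for the rank at this time, it is the interval between
$$\big(x(p,a_1-D),Y_{a_2-D},Z_{a_3-D}\big)\quad\text{and}\quad\big(x(p,a_1+D),Y_{a_2+D},Z_{a_3+D}\big).$$
Its \emph{kernel} consists of its members $(x(p),y,Z_{a_3})$ with $|y|=a_2$. A kernel lies in one slice and has size $K=\binom{2D}D\ge n^{100}$. By Lemma \ref{lem:profile}(1), all requests lie in the bulk.

\begin{claim}\label{cl:copy}
Suppose that every $p\in P$ is given a request at some time $t(p)\ge\tau(p)$, where $t(p)<t(q)$ whenever $p<q$. Then any choice of one member from each request is a copy of $P$.
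\end{claim}

\begin{proof}
Let $v_p$ be the member chosen for $p$. As $v_p\cap[k]=p$, the relation $v_p\subset v_q$ implies $p\le q$. Conversely, let $p<q$. The gaps in Lemma \ref{lem:profile}(1) between times $t(p)$ and $t(q)$ give the containment in $Y$ and $Z$. In $X$, it follows from
$$a_{\tau(q),1}-a_{\tau(p),1}\ge w_{\tau(p)}+w_{\tau(q)}+|q|-|p|.\qedhere$$
\end{proof}

A \emph{cell} is a family $\{x\}\times\{y\}\times\LL$ in the bulk, where $\LL$ is a level of $2^Z$. We process the ordinary posets one by one, and each cell stores the lists of the rigid requests accepted in it so far. A rigid request $(x,y,\Lambda)$ is \emph{forbidden} if it meets $O$, or if the lists stored in its cell block $\Lambda$.

A poset $P$ is processed at times $t=0,\dots,\tm$. An element $p$ is \emph{active} at time $t$ if $t\ge\tau(p)$, all $q<p$ were settled before time $t$, and $p$ was not. An active element makes its flexible request if $t=\tau(p)$ and $f_t=1$, and its rigid request at time $t$ otherwise. Forbidden rigid requests are rejected. Every other request is accepted, and its element becomes \emph{settled}.

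Since $x(p)$ determines $p$ and $a_{t,2}$ determines $t$, the rigid requests made by one poset lie in different cells. So their acceptance depends only on what was stored before this poset. By induction, the lists $\Pi$ stored in any cell satisfy $\nu(\Pi)=|\Pi|$.

Call the stored data \emph{good} if the following holds for all $x\subset X$, $y^+\subset Y$ and all lists $\Lambda$: among the requests $(x,y,\Lambda)$ with $y\subset y^+$ and $|y|=|y^+|-r$, the proportion of forbidden ones is at most $\beta$, provided that these requests lie in the bulk. If the data is not good when we are about to start a poset, the process \emph{stops}.

For the current poset, let $\FF_t$ be the $\sigma$-algebra generated by the profile, the orderings of $X$ and $Z$, and the sets $Y_s$ with $s\ge a_{t,2}-w_t$. Then $\FF_{t}\supset\FF_{t+1}$, and the requests at time $t$ are $\FF_t$-measurable, whether they are made or not.

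\begin{claim}\label{cl:delay}
Condition on the history before $P$, and suppose that the data is good. Let $p\in P$.

(1) If $t=\tau(p)+d\le\tm$ with $d\ge1$, then $\PV(p\text{ is active at time }t\mid\FF_t)\le2\beta^d$.

(2) $\PV(p\text{ is active at time }\tau(p)\mid\FF_{\tau(p)})\ge1-\beta$.
\end{claim}

\begin{proof}
Given $\FF_{u+1}$ and $y^+=Y_{a_{u,2}+r}$, the set $Y_{a_{u,2}}$ is a uniform subset of $y^+$ of size $|y^+|-r$. So for a fixed $q\in P$, the rigid request of $q$ at time $u$ is forbidden with probability at most $\beta$, given $\FF_{u+1}$. Hence, for $h$ prescribed pairs $(q,u)$ with distinct times $u<t$, all the corresponding requests are forbidden with probability at most $\beta^h$, given $\FF_t$.

If $q$ is active at time $u+1>\tau(q)$, then either $q$ was rejected at time $u$, or some $q'<q$ was active at time $u$. So if $p$ is active at time $t$, we can trace back a sequence
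$$p=q_t\ge q_{t-1}\ge\dots\ge q_s,\qquad s=\tau(q_s),$$
in which the rigid request of $q_u$ at time $u$ is forbidden whenever $q_u=q_{u+1}$. Let $e=|p|-|q_s|$. The sequence has $t-s=d+2e$ steps, and at most $e$ of them are strict. For a given $e$ there are at most $n^{2e}$ such sequences, since a sequence is determined by the $e$ base elements dropped and the times at which they are dropped. The probability in (1) is thus at most $\sum_{e\ge0}n^{2e}\beta^{d+e}\le2\beta^d$.

If $p$ is not active at time $\tau(p)$, then a minimal unsettled $q<p$ is active at this time. With $e=|p|-|q|$, we have $\tau(p)=\tau(q)+2e$. By (1), this has probability at most $\sum_{e\ge1}2n^e\beta^{2e}\le\beta$.
\end{proof}

\subsection{The outcome of the process}\label{sect:outcome}

Let $N(v)$ be the number of accepted flexible requests whose kernel contains $v$, and let $N(v,u)$ count those among them that contain $u$.

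\begin{lemma}\label{lem:outcome}
With positive probability, all elements of all ordinary posets are settled and the following hold.

(1) $|N(v)-\lambda K|\le2\zeta\lambda K$ for $v\in\CC$, and $N(v)\le(1-\zeta/2)\lambda K$ for $v\notin\CC$.

(2) $N(v,u)\ge\lambda K/(2n^5)$ whenever $v\in\CC$ and $u$ is within distance $5$ of $v$.

(3) The accepted rigid requests have an allocation whose loads $\ld(v)$ satisfy $\sum_{v\in\mathcal K}(\kappa-\ld(v))\le6\zeta K$ for every kernel $\mathcal K\subset\CC$.
\end{lemma}

To prove this, we enclose the rigid requests between two Poisson systems.

\begin{claim}\label{cl:sandwich}
Fix a rank $a$ in the bulk and a set $x\subset X$ of size $a_1$. We can couple the process with Poisson systems $\Pi_y^-\subset\Pi_y^+$ in level $a_3$ of $2^Z$, indexed by the sets $y\subset Y$ of size $a_2$, so that the following hold.

(1) $\Pi_y^+$ has density $\kappa-\eta$. The density of $\Pi_y^-$ is $1-\lambda-3\zeta$ if $a$ is in the core, and $0$ otherwise. All the systems $\Pi_y^-$ and $\Pi_y^+-\Pi_y^-$ are independent Poisson systems.

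(2) Very likely, for every $y$, the multiset of lists requested in the corresponding cell is contained in $\Pi_y^+$, and it contains $\Pi_y^-$ unless the process stops.
\end{claim}

\begin{proof}
Consider the rigid requests $e$ of rank $a$ with first coordinate $x$. A poset $P$ makes at most one of them. Define
\begin{align*}
\mu_P(e)&=\sum_{p\in P}\PV\big(f_{\tau(p)}=0\text{ and }e\text{ is the rigid request of }p\text{ at time }\tau(p)\big),\\
\mu'_P(e)&=\sum_{p\in P}\sum_{d\ge1}2\beta^d\,\PV\big(e\text{ is the rigid request of }p\text{ at time }\tau(p)+d\big).
\end{align*}
These numbers are deterministic, and by symmetry they depend on $e$ only through its type. If the process has not stopped, then by Claim \ref{cl:delay} the probability that $P$ makes the request $e$, given the past, lies between $(1-\beta)\mu_P(e)$ and $\mu_P(e)+\mu'_P(e)$. Also, $\sum_e(\mu_P(e)+\mu_P'(e))\le2^{k+1}/\binom{n_1}{a_1}<1$.

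Let $M=\binom{n_2}{a_2}\binom{n_3}{a_3}\ge2^{n/2}$. Sum over all ordinary $P$ and all $e$ of type $i$. Lemma \ref{lem:profile}(3) gives $\sum\mu'_P(e)\le4\beta nM\le\eta\pi_iM/2$. With Lemma \ref{lem:profile}(2), we obtain
\begin{equation}\label{eq:means}
\sum(\mu_P(e)+\mu'_P(e))\le(1-\lambda+\eta)\pi_iM,\qquad\sum(1-\beta)\mu_P(e)\ge(1-\lambda-2\zeta)\pi_iM,
\end{equation}
where the second inequality is claimed only for $a$ in the core.

For each $P$ we write down at most one \emph{record}. If $P$ makes the request $e$, we record $e$, and we mark the record with the probability that makes the overall conditional probability of a marked $e$ equal to $(1-\beta)\mu_P(e)$. If $P$ makes no such request, we may record an unmarked dummy, chosen so that the overall conditional probability of recording $e$ is $\mu_P(e)+\mu'_P(e)$. After a stop, we generate records with these probabilities artificially. As these conditional distributions are deterministic, the records of different posets are independent. Given their types and marks, they are uniform.

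For each $i$, form a sequence from the marked records of type $i$, followed by the unmarked ones, followed by infinitely many fresh uniform requests of type $i$. All terms of these sequences are independent and uniform. Let the systems $\Pi^-_y$ take an initial segment of independent Poisson length, with mean $(1-\lambda-3\zeta)\pi_iM$, or $0$ outside the core. Let the systems $\Pi^+_y$ take a further independent Poisson number of terms, making the total mean $(1-\lambda+2\eta)\pi_iM$. Here each term goes to the system indexed by its coordinate $y$. This gives (1). By (\ref{eq:means}) and Chernoff's inequality, very likely the shorter segment contains only marked records and the longer one contains all records. This gives (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:outcome}]
Take the couplings of Claim \ref{cl:sandwich} for all $x$ and $a$.

Fix $x$, $y^+$ and $\Lambda$ as in the definition of good data. There are $\binom{|y^+|}r\ge n^{100}$ choices of $y$. The events that $\Pi_y^+$ blocks $\Lambda$ are independent, and each has probability at most $\beta/4$ by Lemma \ref{lem:block}. So very likely the proportion that occur is at most $\beta/2$. By Lemma \ref{lem:reserve}(3), at most two of the requests $(x,y,\Lambda)$ meet $O$. As the stored lists are contained in $\Pi_y^+$, the process stops with probability $o(1)$.

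If a poset is not completely settled, then one of its elements $p$ is active at time $\tm\ge\tau(p)+\varepsilon n$. By Claim \ref{cl:delay}, the probability that this ever happens is at most $2^{n+1}\beta^{\varepsilon n}=o(1)$.

Each poset contributes at most $1$ to $N(v)$ and to $N(v,u)$. By Claim \ref{cl:delay}(2), the conditional probability of a contribution is between $1-\beta$ and $1$ times the value it would have if all flexible requests were made. In that case, by symmetry, the mean of $N(v)$ would be $(1-e^{-\Omega(n)})\lambda K$ times an average of the ratios in Lemma \ref{lem:profile}(2) for the rank of $v$. The mean of $N(v,u)$ would be at least $n^{-5}$ times this. Indeed, the orbit of $u$ under the stabilizer of $v$ in $\Gamma$ has size at most $n^5$, and it meets every flexible request whose kernel contains $v$. Comparing with sums of independent indicators and using Chernoff's inequality, we see that each inequality in (1) and (2) very likely holds unless the process stops.

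For (3), fix $x$ and a rank $a$ in the core. Call a list $\Lambda\in\Pi_y^-$ \emph{safe} if $\Pi_y^+-\Lambda$ does not block it. By submodularity, the safe lists have an allocation in which each distributes mass $1$. Take the unique such allocation that minimizes the sum of the squares of the masses. By symmetry, the Mecke formula and Lemma \ref{lem:block}, every element has mean load at least $(1-\beta)(1-\lambda-3\zeta)\ge\kappa-4\zeta$. The loads for different $y$ are independent. So by Hoeffding's inequality, on any fixed possible kernel the average load is very likely at least $\kappa-5\zeta$.

On the event in Claim \ref{cl:sandwich}(2), if the process does not stop, every safe list is requested, and it is accepted unless the request meets $O$. Remove the safe lists whose requests meet $O$. By Lemma \ref{lem:reserve}(3), this changes the load of at most two elements of each kernel. This proves (3).
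\end{proof}

\subsection{Putting everything together}\label{sect:final}

The last ingredient is a weak expansion property of the core.

\begin{claim}\label{cl:expand}
Let $\CC-O\subset V\subset\CC$, and let $V=S\cup H$ be a partition. Then at least $n^{-6}\min\{|S|,|H|\}$ elements of $S$ are within distance $5$ of $H$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:reserve}(3), every $v\in\CC-V$ can be moved into $V$ by exchanging one base element in $Y$ for another. Assign $v$ to the side containing the resulting element. This gives a partition $\CC=S'\cup H'$ with $S\subset S'$ and $H\subset H'$.

Join each ordered pair of elements of $\CC$ by a random walk in $\CC$ as follows. From both ends, go to the slice of rank $(\lfloor n_1/2\rfloor,\lfloor n_2/2\rfloor,\lfloor n_3/2\rfloor)$ by adding or removing random base elements, one block after another. Then join the two resulting elements by exchanging the base elements in which they differ, within blocks and in random order.

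This construction commutes with $\Gamma$. The sizes of the slices do not decrease on the way from an end to the central slice. So the two outer parts of all the walks visit a given element at most $2n^3|\CC|$ times in expectation. A middle part has at most $n+1$ elements, all in slices of size at least $|\CC|/n^2$, so the middle parts contribute at most $2n^3|\CC|$ as well.

Every walk from $S'$ to $H'$ visits an element of $S'$ adjacent to $H'$. Hence there are at least $|S'||H'|/(4n^3|\CC|)\ge\min\{|S|,|H|\}/(8n^3)$ such elements. Each is within distance $2$ of an element of $S$ that is within distance $5$ of $H$. An element of $S$ arises in this way at most $n^2$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an outcome as in Lemma \ref{lem:outcome}. From now on, request means accepted request. Call a request \emph{inner} if it is rigid and lies in $\CC$, or if it is flexible and its kernel lies in $\CC$. Call it \emph{outer} otherwise. Recall that the rigid requests avoid $O$, and that they have an allocation in which each distributes mass $1$. Every kernel contains at most two elements of $O$.

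We start with the outer requests. Use the allocation just mentioned for the rigid ones, and spread mass $1$ from each flexible one uniformly over the part of its kernel outside $O$. By Lemma \ref{lem:outcome}(1), each element receives at most
$$\kappa+(1-\zeta/2)\lambda\frac K{K-2}\le1.$$
By Hall's theorem, the outer requests have distinct representatives in the bulk, outside $\CC\cup O$. All of these are leaders. For a leader $v$, place its poset on $F_v\cup\{v^*\}$ if $v$ is one of the representatives, and on $F_v\cup\{v\}$ otherwise.

Now every element of $T(n)-\CC$ is used exactly once, and no element is used twice. Let $V$ be the family of unused elements of $\CC$. Then $V\supset\CC-O$. As the posets have total size $2^n-2$, there are exactly $|V|$ inner requests. Replace each of them by its intersection with $V$. By Claim \ref{cl:copy}, it remains to find distinct representatives for them. By Hall's theorem, we have to show that for every partition $V=S\cup H$, at most $|S|$ inner requests are contained in $S$. Equivalently, at least $|H|$ inner requests meet $H$.

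Spread mass $1$ from each inner flexible request uniformly over the part of its kernel in $V$. By Lemma \ref{lem:outcome}(1), every element of $V$ receives between $\lambda-\zeta$ and $\lambda+\zeta$. By Claim \ref{cl:expand} and Lemma \ref{lem:outcome}(2), the requests that meet $H$ put a mass of at least
$$\Delta=n^{-13}\min\{|S|,|H|\}$$
on $S$. Let $N_S$ be the number of inner flexible requests contained in $S$, and let $N_H$ be the number of those that meet $H$. Then
$$N_S\le(\lambda+\zeta)|S|-\Delta,\qquad N_H\ge(\lambda-\zeta)|H|+\Delta.$$

Suppose first that $|S|\le|H|$. At most $\kappa|S|$ rigid requests are contained in $S$. So the number of all inner requests contained in $S$ is at most $(\kappa+\lambda+\zeta-n^{-13})|S|\le|S|$.

Now suppose that $|H|<|S|$, and take the loads from Lemma \ref{lem:outcome}(3). Every $v\in H$ lies in the kernels of at least $\lambda K/2$ flexible requests, all of which are counted by $N_H$. By double counting,
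$$\frac{\lambda K}2\sum_{v\in H}(\kappa-\ld(v))\le6\zeta KN_H.$$
So the number of rigid requests that meet $H$ is at least $\sum_{v\in H}\ld(v)\ge\kappa|H|-12\zeta nN_H$. Altogether, the number of inner requests that meet $H$ is at least
$$\kappa|H|+(1-12\zeta n)N_H\ge\big(\kappa+(1-12\zeta n)(\lambda-\zeta+n^{-13})\big)|H|\ge|H|.$$
Thus Hall's condition holds, and the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

The constant in Theorem \ref{thm:single} that comes from our proof is very large, and the method does not determine $n_0(P)$ asymptotically. A natural benchmark is the least $n=n^*(P)\ge2$ for which $T(n)$ has a fractional partition into copies of $P$. The averaging argument of Section \ref{sect:sigma} gives $\sigma(P)\le n^*(P)$, so $n_0(P)=O(n^*(P))$.

\begin{problem}
Is it true that $n_0(P)\le(1+o(1))n^*(P)$ as $|P|\to\infty$?
\end{problem}

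Tomon \cite{T2} also considered packings of the Cartesian powers $Q^n$ of a fixed connected poset $Q$. Our proof relies on the binomial distribution of the ranks and on random maximal chains, and we do not know how far it extends.

\begin{problem}
Fix a connected poset $Q$. Determine, up to a factor depending only on $Q$, the least $n$ for which $Q^n$ has a $P$-partition, for every poset $P$ for which such an $n$ exists.
\end{problem}

\end{document}
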